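\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\del}{\partial}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{mainthm}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mainstatement}{Any two trisections of a closed, orientable 3-manifold, neither of which is the trivial trisection of $S^3$, have a common stabilization up to isotopy.}

\begin{document}

\title{Flat Trisections of 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koenig's theorem that any two nontrivial trisections of a closed, orientable 3-manifold have a common stabilization. We show that stabilizations can turn one of the three handlebodies, without moving it, into a thickened subsurface of a Heegaard surface. The theorem then follows from one application of the Reidemeister--Singer theorem. The proof needs no balancing of genera, no handle slides, and no classification of the Heegaard splittings of $S^3$ or of handlebodies.
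\end{abstract}

\maketitle

\section{Introduction}

A Heegaard splitting cuts a 3-manifold into two handlebodies, and a trisection cuts it into three. Decompositions into three handlebodies were studied by G\'omez-Larra\~naga \cite{Gomez} and by Coffey and Rubinstein \cite{CR}. Motivated by the work of Gay and Kirby in dimension four \cite{GK}, Koenig \cite{Koenig} defined trisections of 3-manifolds and proved that they are stably equivalent. Sakata et al.\ \cite{Sakata} and Ogawa \cite{Ogawa} adapted his argument to more than three handlebodies, with a larger set of moves; for three handlebodies, \cite{Sakata} appeals to Koenig's theorem. Fushida-Hardy \cite{FH} gives a version for trisections in which Heegaard stabilization is an additional move.

In this paper we give a simpler proof of Koenig's theorem. Like the original, it uses the Reidemeister--Singer theorem. That theorem matches up only one of the three handlebodies, and the difficulty is to control how the other two divide its complement. Koenig equalizes all the genera beforehand. Afterwards he shows that the handles of the second handlebody are trivial, using the classification of Heegaard splittings of handlebodies \cite{CG,Waldhausen}, and stabilizes further so that they can be slid into a standard position. The arguments of \cite{Sakata,Ogawa} replace the classification by a construction of dual disks, and then also slide handles and match genera. We instead make the third handlebody a product at the outset. It is then just a collar on part of the Heegaard surface, and none of this work is needed.

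We first recall the definitions from \cite{Koenig}. Throughout, $M$ is a closed, connected, orientable 3-manifold, $I=[0,1]$, and $\{i,j,k\}=\{1,2,3\}$. We work in the PL category, isotopies are ambient, and we use the standard facts about disks, collars and regular neighborhoods \cite{RS}.

\begin{defn}
An $(h_1,h_2,h_3;b)$-\emph{trisection} of $M$ is a decomposition $M=H_1\cup H_2\cup H_3$ into handlebodies of genera $h_1,h_2,h_3$ in which
\begin{itemize}
\item the triple intersection $B$ is a link with $b$ components, and
\item the three intersections $S_{ij}=H_i\cap H_j$ are compact connected surfaces, each bounded by $B$.
\end{itemize}
\end{defn}

If all three surfaces are disks, then the handlebodies are balls and $M=S^3$. This is the \emph{trivial} trisection. To \emph{transfer} a subset $X$ of $H_j$ to $H_i$ is to replace $H_i$ by $H_i\cup X$ and $H_j$ by $\overline{H_j-X}$.

\begin{defn}
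Let $N(\alpha)$ be a regular neighborhood in $M$ of a properly embedded nonseparating arc $\alpha\subset S_{jk}$. To \emph{stabilize $H_i$ along $\alpha$} is to transfer both $N(\alpha)\cap H_j$ and $N(\alpha)\cap H_k$ to $H_i$.
\end{defn}

This adds a 1-handle to $H_i$ and produces another trisection. A \emph{stabilization} of a trisection is the result of finitely many such operations and isotopies. Isotopies must respect the labels of the handlebodies. The theorem to be proved is the following.

\begin{thm}[Koenig]
\label{mainthm}
\mainstatement
\end{thm}

Section 2 describes the flat trisections, special cases of which appear in \cite[Section 2]{Koenig}. Section 3 shows that every nontrivial trisection has a flat stabilization, which is the new step. Section 4 deduces Theorem \ref{mainthm}. Two devices are taken from \cite{Koenig}: stabilizing until one of the surfaces $S_{ij}$ is a disk, and imitating a Heegaard stabilization by two stabilizations of a trisection.

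\section{Examples}

We regard a Heegaard splitting as an ordered pair $(V,W)$ of handlebodies, and write $\Sigma$ for their common boundary.

\begin{ex}
\label{collarex}
Cut $\Sigma$ along disjoint simple closed curves into two connected surfaces $F$ and $G$. Choose a collar $\Sigma\times I\subset W$ with $\Sigma\times\{0\}=\Sigma$, and put
\[
H_1=V,\qquad H_2=\overline{W-(F\times I)},\qquad H_3=F\times I.
\]
These are handlebodies, since $H_2\cong W$ and $\del F\neq\emptyset$. The surfaces $S_{12}=G$, $S_{13}=F$ and $S_{23}=(\del F\times I)\cup(F\times\{1\})$ are connected. So we have a trisection, which we call $T(V,W;F)$. By uniqueness of collars, it is well defined up to isotopy.
\end{ex}

\begin{ex}
\label{standardex}
When $G$ is a disk, we shorten $T(V,W;F)$ to $T(V,W)$. Any two disks in $\Sigma$ are isotopic, and an isotopy of $\Sigma$ extends to an isotopy of $M$ preserving $V$ and $W$. Hence $T(V,W)$ is determined up to isotopy by the Heegaard splitting alone.
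\end{ex}

The trisections of Example \ref{collarex} can be recognized by looking only at $H_3$ and its boundary.

\begin{defn}
A trisection is \emph{flat} if the pair $(H_3,S_{13})$ is homeomorphic to $(F\times I,F\times\{0\})$ for some surface $F$.
\end{defn}

\begin{rem}
\label{flatrem}
In a flat trisection, $H_3$ is also a product over $S_{23}=(\del F\times I)\cup(F\times\{1\})$. Gluing it to $H_2$ along $S_{23}$ therefore gives a manifold homeomorphic to $H_2$. So $(V,W)=(H_1,H_2\cup H_3)$ is a Heegaard splitting, which we call the \emph{underlying splitting}. The product structure on $H_3$ is a collar of $S_{13}$ in $W$, and it extends over $S_{12}$ to a collar of $\del W$. Thus the trisection is $T(V,W;S_{13})$.
\end{rem}

\section{Flattening Trisections}

We first explain how to stabilize while keeping one handlebody fixed. A \emph{band} in a surface is a regular neighborhood of a properly embedded arc, that is, a rectangle meeting the boundary of the surface in two opposite sides. Complements of bands are taken to be closed. Every compact connected surface with nonempty boundary contains disjoint bands whose complement is a disk.

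For a properly embedded arc $\alpha\subset S_{jk}$, the half $C=N(\alpha)\cap H_j$ of its neighborhood is a cube $I^3$, with coordinates $(x,y,z)$ in which
\[
C\cap H_k=\{z=0\},\qquad C\cap H_i=\{x=0\}\cup\{x=1\}
\]
and $\alpha=I\times\{\frac12\}\times\{0\}$. Conversely, any cube in $H_j$ that meets $H_k$ and $H_i$ in this way is half of a regular neighborhood of such an arc. We call $C$ a \emph{block} over the band $\{z=0\}\subset S_{jk}$.

\begin{prop}
\label{bandprop}
Let $R_1,\dots,R_n$ be disjoint bands in $S_{jk}$ with connected complement. Transferring disjoint blocks over these bands from $H_j$ to $H_i$ is, up to isotopy, a sequence of $n$ stabilizations of $H_i$. It leaves $H_k$ fixed and moves the bands from $S_{jk}$ to $S_{ik}$.
\end{prop}

\begin{proof}
The last sentence is immediate. Any subcollection of the bands also has connected complement, so by induction we may take $n=1$. The block is then $N(\alpha)\cap H_j$ for a nonseparating arc $\alpha$. Once it has been transferred, the ball $N(\alpha)\cap H_k$ meets $\del H_k$ in a disk that lies in the new $S_{ik}$. Pushing this disk across the ball is an isotopy of the trisection which transfers the ball to $H_i$ as well. The result is the stabilization along $\alpha$.
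\end{proof}

Every handlebody is abstractly a product $F\times I$. To make a trisection flat, we only have to redraw $S_{13}$ on $\del H_3$ so that it becomes $F\times\{0\}$.

\begin{prop}
\label{flatprop}
Every nontrivial trisection has a flat stabilization with $h_3>0$.
\end{prop}

\begin{proof}
If $h_3=0$, then $S_{13}$ and $S_{23}$ are complementary connected subsurfaces of a sphere, so both are disks. By nontriviality $S_{12}$ is not a disk, and we stabilize $H_3$ along a nonseparating arc in it. We may therefore assume $h_3>0$. From now on $H_3$ stays fixed.

Choose disjoint bands in $S_{13}$ whose complement is a disk $D$, and move them to $S_{23}$ by Proposition \ref{bandprop}. Now $S_{13}=D$.

Identify $H_3$ with $F\times I$, where $F$ is a disk with $h_3$ holes. The surface $F\times\{0\}$ consists of a disk and $h_3$ disjoint rectangles, each attached to the disk along two opposite sides. Any two disks in $\del H_3$ are related by a homeomorphism of $H_3$, so we can choose the identification to make this disk equal to $D$. The rectangles are then bands in $S_{23}=\overline{\del H_3-D}$. Their complement in $S_{23}$ is $(\del F\times I)\cup(F\times\{1\})$, which is connected. Move them to $S_{13}$ by Proposition \ref{bandprop}. Now $S_{13}=F\times\{0\}$.
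\end{proof}

\section{The Stabilization Theorem}

A \emph{Heegaard stabilization} of $(V,W)$ transfers to $W$ a regular neighborhood of a properly embedded, boundary parallel arc in $V$. Up to isotopy the result is independent of the arc. We use the classical theorem of Reidemeister \cite{Reidemeister} and Singer \cite{Singer} in the following form; see \cite[Section 3]{Schleimer} for an account with these conventions.

\begin{thm}[Reidemeister--Singer]
\label{rsthm}
Any two Heegaard splittings of $M$ become isotopic, as ordered pairs, after finitely many Heegaard stabilizations of each.
\end{thm}

The next proposition is a variant of Koenig's fake Heegaard stabilization \cite[Section 5]{Koenig}. His move requires a disk in $H_1$ meeting $B$ twice. No such disk is needed here.

\begin{prop}
\label{heegprop}
A flat trisection with $h_3>0$ has a flat stabilization with the same $H_3$, whose underlying splitting is a Heegaard stabilization of the original one.
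\end{prop}

\begin{proof}
Since $H_3\cong S_{13}\times I$ is not a ball, $S_{13}$ contains a band $R$ with connected complement. Let $C=I^3\subset H_1$ be a block over $R$, so that its faces $x=0,1$ lie on $H_2$. Transfer $C$ to $H_2$. See Figure \ref{cubefig}.

The lower half $C_-=\{z\le\frac12\}$ now lies in $H_2$. It meets $H_3$ in $R$ and meets $H_1$ in its two faces $y=0,1$. With the roles of $x$ and $y$ exchanged, it is therefore a block over $R$, regarded as a band in the new $S_{23}$. The complement of this band is the old $S_{23}$, which is connected. Transfer $C_-$ back to $H_1$. By Proposition \ref{bandprop}, both transfers are stabilizations.

The net effect is to transfer the upper half $C_+=\{z\ge\frac12\}$ from $H_1$ to $H_2$. As $C_+$ misses $H_3$, the pair $(H_3,S_{13})$ is unchanged and the trisection is still flat. In the original $H_1$, the set $C_+$ is a regular neighborhood of the arc $I\times\{\frac12\}\times\{\frac34\}$. This arc is parallel into $\del H_1$ across the rectangle $I\times\{\frac12\}\times[0,\frac34]$. So the underlying splitting has undergone a Heegaard stabilization.
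\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \s in {0,4.6,9.2}{
\begin{scope}[shift={(\s,0)}]
\fill[black!10] (0,-.7) rectangle (3.6,0);
\draw[thick] (0,0)--(3.6,0);
\node at (1.8,-.35) {$H_3$};
\node at (.55,1.2) {$H_1$};
\end{scope}}
\draw[dashed] (1.1,0) rectangle (2.5,1.4);
\node at (1.8,.7) {$C$};
\draw[thick,fill=black!25] (5.7,0) rectangle (7.1,1.4);
\node at (6.4,.7) {$H_2$};
\draw[thick,fill=black!25] (10.3,.7) rectangle (11.7,1.4);
\node at (11,1.05) {$H_2$};
\draw[->] (3.8,.4)--(4.4,.4);
\draw[->] (8.4,.4)--(9,.4);
\end{tikzpicture}
\caption{The two transfers of Proposition \ref{heegprop}, in the cross section $x=\frac12$.}
\label{cubefig}
\end{figure}

We are ready for the main theorem.

\begin{mainagain}
\mainstatement
\end{mainagain}

The plan is to do three things to both trisections:
\begin{enumerate}
\item make them flat;
\item make their underlying splittings agree;
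\item spread $H_3$ over all but a disk of the Heegaard surface.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{mainthm}] \

\smallskip
\noindent\textit{Step 1.}\ \
By Proposition \ref{flatprop}, we may stabilize both trisections so that they are flat with $h_3>0$.

\smallskip
\noindent\textit{Step 2.}\ \
Proposition \ref{heegprop} preserves these two conditions, so it can be applied to each trisection as often as we like. By Theorem \ref{rsthm}, after suitable numbers of applications and an isotopy, the two trisections have the same underlying splitting $(V,W)$. By Remark \ref{flatrem}, they are now $T(V,W;F)$ and $T(V,W;F^*)$ for some subsurfaces $F$ and $F^*$ of $\Sigma$.

\smallskip
\noindent\textit{Step 3.}\ \
In $T(V,W;F)$, choose disjoint bands $R_1,\dots,R_n$ in $S_{12}=\overline{\Sigma-F}$ whose complement is a disk. Each piece $R_m\times I$ of the collar lies in $H_2$, meets $H_1$ in $R_m$, and meets $H_3=F\times I$ in two opposite side faces. So it is a block over $R_m$. By Proposition \ref{bandprop}, transferring these blocks to $H_3$ gives a stabilization, namely
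\[
T(V,W;F\cup R_1\cup\dots\cup R_n)=T(V,W).
\]
In the same way $T(V,W;F^*)$ stabilizes to $T(V,W)$. By Example \ref{standardex} the two results are isotopic.
\end{proof}

\begin{rem}
The proof identifies the common stabilization. Given a nontrivial trisection and any Heegaard splitting of $M$, let $(V_g,W_g)$ be the result of stabilizing the splitting to genus $g$. For all sufficiently large $g$, the trisection stabilizes to the $(g,g,2g;1)$-trisection $T(V_g,W_g)$.
\end{rem}

\end{document}
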